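\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newtheorem{ex}{Example}
\newcommand\E{\mathcal E}
\newcommand\M{\mathcal M}
\newcommand\OR{\mathcal O_R}
\newcommand\kk{\Bbbk}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\bF{\mathbf F}
\newcommand\bL{\mathbf L}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\begin{document}

\title[Conservation laws via geometry]{Conservation laws via geometry: a sharp
order bound for second order equations in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a second order scalar partial differential equation (PDE) whose
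symbol has rank at least three is either linearizable by a contact
transformation, or has only conservation laws of order at most three or exactly
five. Order five occurs in every dimension $d\geq3$. The proof combines a
characteristic condition, which ties the symbol of a conservation law to the
second variation of the equation, with a flat connection which exists when the
second variation is inessential. For essentially quasilinear equations, we also
show that two third order conservation laws with nonproportional symbols produce
a dispersionless Lax pair. Finally, we prove a conjecture of Baran,
Krasil'shchik, Morozov and Voj\v c\'ak on cotangent coverings.
\end{abstract}
\maketitle

\section*{Introduction and main results}

In two independent variables, a sequence of local conservation laws of growing
order is a standard sign of integrability, the sine-Gordon equation being the
classical second order example. The scarcity of such higher structures in more
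variables was pointed out by Vinogradov~\cite[\S6]{Vi}. This raises a basic
question: how high can the order of a conservation law of a nonlinear
multidimensional equation be, and is it bounded at all?

The answers we know of concern particular classes. Bryant, Griffiths and
Grossman~\cite[Ch.~4]{BGG} proved that nonlinear Poisson equations in at least
three variables have no higher order conservation laws. Igonin~\cite{Ig}
obtained necessary conditions from the leading symbol, which bound the order for
scalar equations under a parity assumption. In the other direction, Baran,
Krasil'shchik, Morozov and Voj\v c\'ak~\cite{BKMV} found third order
cosymmetries for five integrable equations in 3D and 4D. They checked by
computer, up to order five, that neighbouring equations have nothing of this
kind, and conjectured a link with Lax integrability. The aim of this paper is to
answer the question for the general second order scalar PDE, and to explain this
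link.

Consider a second order PDE
\begin{equation}\label{F}
\E\;:\;F(x,u,\p u,\p^2u)=0,\qquad x=(x^1,\dots,x^d),
\end{equation}
with linearization $\ell_F=\sum_\alpha F_{u_\alpha}D_\alpha$, where $D_\alpha$
are total derivatives. Its \emph{symbol} is the quadratic form
$\sigma(\xi)=\sum_{|\alpha|=2}F_{u_\alpha}\xi^\alpha$, with polarization
$\sigma(\xi,\eta)$. Throughout the paper we assume that:
\begin{itemize}
\item all data are analytic (real or complex), and all statements are local,
near a generic point of the prolonged equation;
\item $\sigma$ has rank at least $3$ there, so that $d\geq3$.
\end{itemize}
If the rank is $d$, then $\E$ is \emph{nondegenerate}, and $\sigma$ defines a
conformal structure $c_F$ on each solution.

Up to trivial ones, a conservation law of $\E$ is an identity
$\sum_iD_iJ^i=\psi F$, and is determined by the restriction of $\psi$ to
solutions~\cite{Ol,Vi}. This restriction is a \emph{cosymmetry}, i.e., it
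satisfies $\ell_F^*\psi=0$. The \emph{order} of a cosymmetry, or of the
corresponding conservation law, is the least $k$ such that $\psi$ can be
written, on solutions, using derivatives of $u$ of order $\leq k$. Its
\emph{symbol} $\Psi(\xi)=\sum_{|\alpha|=k}\psi_{u_\alpha}\xi^\alpha$ is then a
nonzero function on the null cone of $\sigma$. Orders $k\geq3$ do not depend on
the choice of the defining function $F$.

Our method comes from the work of Calderbank and Kruglikov~\cite{CK}. They proved
that every dispersionless Lax pair is characteristic, by lowering the order of
its integrability condition modulo the equation for as long as possible, and then
reading off the symbol which remains. We apply this descent to the second
variation $F''$ of the equation. What remains is a polynomial $a(\xi_1,\xi_2)$,
which we call the \emph{amplitude} of $\E$ (Definition~\ref{d:amp}). It lives on
\[
R=\{(\xi_1,\xi_2,\xi_3)\mid
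\sigma(\xi_1)=\sigma(\xi_2)=\sigma(\xi_3)=0,\ \xi_1+\xi_2+\xi_3=0\}.
\]
Such triples span totally null subspaces. For nondegenerate equations in 3D and
4D, the maximal null subspaces are the annihilators of the Lax planes
of~\cite{CK}. We show that $\Psi$ and $a$ satisfy a linear relation on $R$, and
this leads to our first result.

\begin{theorem}\label{t:char}
If the amplitude of $\E$ is nonzero, then every cosymmetry of $\E$ has order
$\leq3$ or order $5$.
\end{theorem}

Our second result identifies the equations which escape this restriction.

\begin{theorem}\label{t:lin}
The amplitude of $\E$ vanishes if and only if a contact transformation takes $\E$
to a linear \textup(possibly inhomogeneous\textup) equation.
\end{theorem}

Together with an example, they give the main result.

\begin{theorem}\label{t:main}
Let $\E$ be a second order scalar PDE with symbol of rank $\geq3$ which is not
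linearizable by a contact transformation. Then every cosymmetry, and hence every
conservation law, of $\E$ has order $\leq3$ or order $5$. For each $d\geq3$ and
$k\in\{3,5\}$, the nondegenerate equation
\begin{equation}\label{model}
u_{xt}+uu_{xx}-\tfrac{k-2}4\,u_x^2=u_{y_1y_1}+\dots+u_{y_{d-2}y_{d-2}}
\end{equation}
is not linearizable and has a conservation law of order $k$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems~\ref{t:char} and~\ref{t:lin}.
Example~\ref{ex:model} below exhibits a conservation law of~\eqref{model} with
$\psi=\p_x^ku$. The second variation of~\eqref{model} is
$v_{xx}w+vw_{xx}-\frac{k-2}2v_xw_x$. For a null covector $p$, the value of its
symbol at the point $(sp,tp,-(s+t)p)$ of $R$ is
$(s^2-\frac{k-2}2st+t^2)\,p_x^2$, which is not identically zero. So the amplitude
is nonzero, and Theorem~\ref{t:lin} shows that~\eqref{model} is not linearizable.
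\end{proof}

Thus sequences of conservation laws of unbounded order do not exist for
nonlinearizable equations in this class. On the other hand, a single higher order
law does not imply integrability: for $d\geq5$, a nondegenerate equation such
as~\eqref{model} has no dispersionless Lax pair at all~\cite[Theorem~1]{CK}.

The situation changes when there are two such laws. Suppose $\E$ is
\emph{quasilinear}, i.e., $F$ is affine in $\p^2u$, and put
\[
\tau(\xi;\eta)=\sum_l\frac{\p\sigma(\xi)}{\p u_l}\,\eta_l .
\]
The equation is \emph{linearly degenerate} if $\tau(\xi;\xi)=0$ for all null
$\xi$. We call it \emph{essentially quasilinear} if $\tau$ is not in the ideal
generated by $\sigma(\xi)$, $\sigma(\eta)$ and $\sigma(\xi,\eta)$. Following
\cite{CK}, a \emph{dispersionless Lax pair} (dLp) is a pair of vector fields in
the variables $(x,\lambda)$, depending on finitely many derivatives of $u$, whose
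span is transverse to $\p_\lambda$ and is integrable on solutions. It is required
to be nontrivial: no pair which has the same span on solutions may be integrable
for all $u$.

\begin{theorem}\label{t:lax}
Let $\E$ be nondegenerate and essentially quasilinear.
\begin{enumerate}
\item If $\E$ has a cosymmetry of order $k\geq2$, then $k=3$ and $\E$ is linearly
degenerate.
\item Suppose $\E$ has two third order cosymmetries whose symbols have a
nonconstant ratio $\lambda=\Psi_1/\Psi_2$ on the null cone. Then $d\leq4$ and,
after complexification, $\E$ has a dLp with spectral parameter $\lambda$ and no
$\p_\lambda$ terms. If $d=4$, then $c_F$ is self-dual on every solution, for a
suitable orientation.
\end{enumerate}
\end{theorem}

The conjecture of~\cite{BKMV} is phrased in terms of the \emph{cotangent
covering} $T^*\E$, which is the system $F=0$, $\ell_F^*\phi=0$ on $(u,\phi)$.
Each cosymmetry $\psi$ of $\E$ gives a symmetry $(0,\psi)$ of $T^*\E$, but there
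may be others. We show in Section~\ref{S:cot} that the conjecture follows from the
next result.

\begin{theorem}\label{t:cot}
If $\E$ is quasilinear and not linearly degenerate, then every symmetry of
$T^*\E$ has order $\leq1$.
\end{theorem}

Apart from~\cite{CK}, our arguments are indebted to the resonance analysis of
Zakharov and Schulman~\cite{ZS} and to the symbolic method of Sanders and
Wang~\cite{SW}. Those works expand a translation invariant equation about a
constant solution. Here we expand about an arbitrary solution, so no invariance
or polynomiality is needed.

\smallbreak

Section~\ref{S1} gives examples, sets up the calculus of symbols and defines the
amplitude. In Section~\ref{S2} we derive the characteristic condition and prove
Theorem~\ref{t:char}. Theorem~\ref{t:lin} is proved in Section~\ref{S3}.
Section~\ref{S4} contains the proofs of Theorems~\ref{t:lax} and~\ref{t:cot}, and
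some remaining questions.

\section{Cosymmetries: examples and symbols}\label{S1}

\subsection{Two examples}

We write $\equiv$ for equality modulo total divergences.

\begin{ex}\label{ex:model}
In this example $u_m$ denotes $\p_x^mu$. Write~\eqref{model} as $Lu+G=0$, where
$L$ is the linear part and $G=uu_2-\frac{k-2}4u_1^2$. For odd $k$, the operator
$\p_x^kL$ is skew-adjoint, so $u_kLu\equiv0$. For $k=3$ we have
\[
u_3G=uu_2u_3-\tfrac14u_1^2u_3\equiv-\tfrac12u_1u_2^2+\tfrac12u_1u_2^2=0,
\]
while for $k=5$,
\[
u_5G\equiv u_3G_{xx}=u_3\bigl(uu_4+\tfrac12u_1u_3-\tfrac12u_2^2\bigr)
=\bigl(\tfrac12uu_3^2-\tfrac16u_2^3\bigr)_x .
\]
Hence $\psi=u_k$ generates a conservation law. Its order is $k$, since the
equation can be solved for $u_{y_1y_1}$. For $k=5$ the conserved density is
$u_{xxx}^2$. Without the $y$ variables, \eqref{model} is an integrated form of the
generalized Proudman--Johnson equation, for which integral identities of this
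kind go back to Okamoto and Zhu~\cite{OZ}.
\end{ex}

\begin{ex}\label{ex:dym}
According to~\cite{BKMV}, the equation $u_{ty}=u_xu_{xy}-u_yu_{xx}$ has the
cosymmetries $u_{txx}-u_xu_{xxx}-\frac12u_{xx}^2$ and $u_{xxx}$. The ratio of
their symbols is $\lambda=\xi_t/\xi_x-u_x$. The null covectors with a given value
of $\lambda$ annihilate
\[
X=\p_t-(u_x+\lambda)\p_x,\qquad Y=\p_y+\lambda^{-1}u_y\p_x,
\]
and $[X,Y]=\lambda^{-1}(u_{ty}-u_xu_{xy}+u_yu_{xx})\p_x$. So the two cosymmetries
recover the known Lax pair. This is the prototype of Theorem~\ref{t:lax}.
\end{ex}

\subsection{Multilinear expressions and their symbols}

We refer to~\cite{KV} for the jet formalism. After a linear change of $x$, we can
solve~\eqref{F} for $\p_d^2u$. The $x^i$ and the $u_\alpha$ with $\alpha_d\leq1$
are then \emph{internal coordinates} on the infinite prolongation $\E_\infty$. We
use them to extend functions off $\E_\infty$, which does not raise the order. A
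function vanishing on $\E_\infty$ has the form $\Box F$ for an operator $\Box$ in
total derivatives. Let $\kk$ be the field of germs of meromorphic functions of
finite order on $\E_\infty$.

Let $\M$ be the $\kk$-span of the contact forms
$\theta_\alpha=du_\alpha-\sum_iu_{\alpha i}\,dx^i$ on $\E_\infty$, and let $\M_m$
be the span of those with $|\alpha|\leq m$. We have $\theta_\alpha=D_\alpha\theta$,
and all relations among these forms follow from $\ell_F\theta=0$. So an element
of $\M^{\ot j}$ is the same thing as a multilinear differential expression in
functions $v_1,\dots,v_j$ which are \emph{on shell}, i.e., satisfy $\ell_Fv_i=0$.
The total derivatives act on $\M^{\ot j}$ by the Leibniz rule.

We filter $\M^{\ot j}$ by the total number of derivatives, called the
\emph{order}. Replacing $D_\alpha v_i$ by $\xi_i^\alpha$ in the top order terms
gives the \emph{symbol}, an element of
\[
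S_j=\kk[\xi_1,\dots,\xi_j]/(\sigma(\xi_1),\dots,\sigma(\xi_j)).
\]
A quadratic form of rank $\geq3$ is absolutely irreducible, so $S_j$ is an
integral domain.

\begin{lem}\label{l:strict}
Let $j\geq2$ and $0\neq C\in\M^{\ot j}$. Then $\ell_F$ and $\ell_F^*$ both raise
the order of $C$ by exactly $2$, and multiply its symbol by
$\sigma(\xi_1+\dots+\xi_j)$. In particular, they are injective on $\M^{\ot j}$.
\end{lem}

\begin{proof}
On symbols, $D_i$ is multiplication by the $i$th component of
$\xi_1+\dots+\xi_j$. It remains to note that $\sigma(\xi_1+\dots+\xi_j)\neq0$ in
the domain $S_j$. Indeed, setting $\xi_3=\dots=\xi_j=0$ gives
$2\sigma(\xi_1,\xi_2)$, and not all pairs of null covectors are orthogonal.
\end{proof}

We regard $R$ as a scheme, with coordinate ring
\[
\OR=S_3/(\xi_1+\xi_2+\xi_3)=S_2/(\sigma(\xi_1,\xi_2)).
\]
This matters when $\sigma$ has rank $3$, since $R$ is then not reduced.

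\begin{lem}\label{l:div}
If $\Xi\in\M^{\ot3}$ has order $\leq N$ and $\Xi\equiv0$, then its order $N$
symbol vanishes in $\OR$.
\end{lem}

\begin{proof}
Represent $\Xi$ by an expression of order $\leq N$ in which $v_3$ is arbitrary.
By hypothesis, this expression is the sum of a divergence and of terms
$C_\alpha(v_1,v_2)D_\alpha\ell_Fv_3$. Integrating by parts to remove all
derivatives from $v_3$, we obtain $\Xi\equiv v_3\,\Xi^\flat$, where
$\Xi^\flat=\ell_F^*C$ for some $C\in\M^{\ot2}$. Now $\Xi^\flat$ has order
$\leq N$, and its order $N$ symbol is that of $\Xi$ with $\xi_3=-\xi_1-\xi_2$. By
Lemma~\ref{l:strict}, this is divisible by $\sigma(\xi_1,\xi_2)$.
\end{proof}

\subsection{The amplitude}

Primes denote variations with respect to $u$. Thus $F'(v)=\ell_Fv$ and
\[
F''(v_1,v_2)=\sum_{\alpha,\beta}F_{u_\alpha u_\beta}\,D_\alpha v_1\,D_\beta v_2 .
\]
On shell, $F''$ is a symmetric element of $\M_2\ot\M_2$.

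\begin{prop}\label{p:normal}
There are symmetric elements $A\in\M_2\ot\M_2$ and $B\in\M_1\ot\M_1$ with
\begin{equation}\label{AB}
F''=A+\ell_FB,
\end{equation}
such that either $A=0$, or the symbol of $A$ is nonzero in $\OR$. The image of
this symbol in $\OR$ does not depend on the choices, and $A=0$ if and only if
$F''\in\ell_F(\M^{\ot2})$.
\end{prop}

\begin{proof}
Start with $A=F''$ and $B=0$. Suppose that $A\neq0$ and that its symbol equals
$2\sigma(\xi_1,\xi_2)\,b$ in $S_2$. As $S_2$ is a bigraded domain, $b$ is
symmetric and has degree $\leq1$ in each argument. So $b$ is the symbol of a
symmetric $B_0\in\M_1\ot\M_1$. Since $\ell_F\theta_i=[\ell_F,D_i]\theta$ lies in
$\M_2$, we have $\ell_FB_0\in\M_2\ot\M_2$. Replacing $(A,B)$ by
$(A-\ell_FB_0,B+B_0)$ lowers the order of $A$, so the process stops after
finitely many steps. The remaining claims hold because, by Lemma~\ref{l:strict},
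the symbol of any nonzero element of $\ell_F(\M^{\ot2})$ vanishes in $\OR$.
\end{proof}

\begin{dfn}\label{d:amp}
The \emph{amplitude} $a\in\OR$ of $\E$ is the image of the symbol of $A$, with
$a=0$ if $A=0$. If $a\neq0$, we denote its degree by $n$.
\end{dfn}

By construction, $a$ is represented by a symmetric polynomial $a(\xi_1,\xi_2)$ of
degree $\leq2$ in each argument. If $\E$ is essentially quasilinear, then we can
take $B=0$, so that $n=3$ and
\begin{equation}\label{a3}
a(\xi_1,\xi_2)=\tau(\xi_1;\xi_2)+\tau(\xi_2;\xi_1).
\end{equation}

\section{The characteristic condition for cosymmetries}\label{S2}

In this section we assume $a\neq0$, and fix a cosymmetry $\psi$ of order $k$ with
symbol $\Psi$. We define elements of $\OR$ by
\[
I_1=\Psi(\xi_1)a(\xi_2,\xi_3),\qquad I_2=\Psi(\xi_2)a(\xi_3,\xi_1),\qquad
I_3=\Psi(\xi_3)a(\xi_1,\xi_2).
\]

\subsection{The second variation of the cosymmetry equation}

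\begin{prop}\label{p:char}
\textup{(i)} If $k\geq4$ is even, then $I_1=I_2=I_3$.

\textup{(ii)} If $k\geq3$ is odd and $k+n\geq7$, then $I_1+I_2+I_3=0$.

If $\E$ is essentially quasilinear, then \textup{(i)} holds for all even $k\geq2$,
and \textup{(ii)} for all odd $k\geq3$.
\end{prop}

\begin{proof}
We have $\ell_F^*\psi=\Box F$ for some operator $\Box$. With $\Lambda=-\Box^*$,
this means that
\begin{equation}\label{var0}
\psi\,F'(w)+(\Lambda w)\,F\equiv0
\end{equation}
for arbitrary functions $u$ and $w$. Varying $u$ in an arbitrary direction $v$ and
restricting to $\E_\infty$ gives
\begin{equation}\label{var1}
\psi'(v)\,\ell_Fw+\psi\,F''(v,w)+(\Lambda w)\,\ell_Fv\equiv0 .
\end{equation}
Equivalently, as operators,
\begin{equation}\label{op}
\ell_F^*\ell_\psi+H+\Lambda^*\ell_F=0,
\end{equation}
where $H$ is defined by $w\,Hv\equiv\psi F''(v,w)$. The order of $H$ is $\leq4$,
and it is $\leq3$ if $F$ is quasilinear. In all the cases considered it is less
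than $k+2$. Hence $\Lambda$ has order $k$ and symbol $(-1)^{k+1}\Psi$.

Now vary~\eqref{var0} twice, in directions $v_1$ and $v_2$, put $w=v_3$, and take
all three functions on shell. This gives
\[
\psi'(v_1)F''(v_2,v_3)+\psi'(v_2)F''(v_3,v_1)+(\Lambda v_3)F''(v_1,v_2)
+\psi F'''(v_1,v_2,v_3)\equiv0 .
\]
We substitute~\eqref{AB} in the first three terms. For $v$ on shell and $C$
arbitrary, \eqref{var1} shows that both $\psi'(v)\,\ell_FC$ and
$(\Lambda v)\,\ell_FC$ are $\equiv-\psi F''(v,C)$. Therefore
\begin{equation}\label{var2}
\psi'(v_1)A(v_2,v_3)+\psi'(v_2)A(v_3,v_1)+(\Lambda v_3)A(v_1,v_2)+\psi\,T\equiv0,
\end{equation}
where
\[
T=F'''(v_1,v_2,v_3)-\sum_{\mathrm{cyclic}}F''\bigl(v_1,B(v_2,v_3)\bigr).
\]
The expression $T$ is totally symmetric and has order $\leq6$. In the essentially
quasilinear case $T=F'''$ has order $\leq4$, while $n=3$.

If $k$ is odd, our assumptions imply that $T$ has order less than $k+n$. Then (ii)
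follows by applying Lemma~\ref{l:div} to~\eqref{var2}. If $k$ is even, we subtract
from~\eqref{var2} the same identity with $v_2$ and $v_3$ interchanged. This
removes $T$ and leaves
\[
(\ell_\psi v_2-\Lambda v_2)\,A(v_3,v_1)-(\ell_\psi v_3-\Lambda v_3)\,A(v_1,v_2)\equiv0.
\]
Since $\ell_\psi-\Lambda$ has symbol $2\Psi$, Lemma~\ref{l:div} gives $I_2=I_3$,
and (i) follows by symmetry.
\end{proof}

\subsection{Expansion along the collinear locus}

We now turn these relations into identities for binary forms. Scalars are extended
to the algebraic closure of $\kk$, and $r,s,t$ denote variables with $r+s+t=0$.

\begin{lem}\label{l:chart}
There exist an integer $j\geq0$ and a nonzero binary form $f(s,t)$ of degree $n$
with the following properties.
\begin{enumerate}
\item $f$ has degree $\leq2$ in each variable, and $f(t,s)=(-1)^jf(s,t)$.
\item If $j\geq1$, then $st$ divides $f$, and $a(sp,tp)=0$ for all null $p$.
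\item Any relation $\epsilon_1I_1+\epsilon_2I_2+\epsilon_3I_3=0$ with constants
$\epsilon_i$ implies
\[
\epsilon_1\,s^{k+j}f(t,r)+\epsilon_2\,t^{k+j}f(r,s)+\epsilon_3\,r^{k+j}f(s,t)=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose linear coordinates $\xi=(\xi^0,\xi',\xi^\infty)$ in which
$\sigma=\xi^0\xi^\infty-q(\xi')$. Here $q$ is a nonzero quadratic form in $d-2$
variables. The null covectors with $\xi^0\neq0$ are the multiples of
$p(y)=(1,y,q(y))$, and
\[
\sigma\bigl(sp(y_1)+tp(y_2)\bigr)=st\,q(y_1-y_2).
\]
Write
\[
a\bigl(sp(y_1),tp(y_2)\bigr)=\sum_{\mu+\nu=n}s^\mu t^\nu\,a_{\mu\nu}(y_1,y_2),
\qquad \mu,\nu\leq2.
\]

We claim that some $a_{\mu\nu}$ is not divisible by $q(y_1-y_2)$. Otherwise $a$
would become zero in $\OR$ after inverting $\xi_1^0\xi_2^0$, so it suffices to
show that $\xi_1^0$ and $\xi_2^0$ are not zero divisors. The ring $\OR$ is a
complete intersection of dimension $2d-3$. By the unmixedness
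theorem~\cite[Ch.~18]{Ei}, each zero divisor vanishes on some irreducible
component $Z$ of $R$, and $\dim Z=2d-3$. The connected group $GL_2$ acts on the
pairs $(\xi_1,\xi_2)\in R$ and preserves $Z$. Hence the two projections of $Z$
have the same closure $Q'$, and $2\dim Q'\geq2d-3$. So $Q'$ is the whole null
cone, on which $\xi^0$ does not vanish identically. This proves the claim.

Put $z=y_1-y_2$, and regard the $a_{\mu\nu}$ as polynomials in $(y_2,z)$ modulo
$q(z)$. This quotient is graded by the degree in $z$. Let $j$ be the lowest degree
occurring in any $a_{\mu\nu}$, let $\hat a_{\mu\nu}(y_2;z)$ be the parts of degree
$j$, and put
\[
\hat a(s,t)=\sum s^\mu t^\nu\,\hat a_{\mu\nu}(y;w),
\]
where $w$ is a new variable subject to $q(w)=0$. The symmetry of $a$ gives
$\hat a(t,s)=(-1)^j\hat a(s,t)$. If $j\geq1$, then every $a_{\mu\nu}$ vanishes for
$y_1=y_2$. As $a_{n0}$ and $a_{0n}$ depend on only one of $y_1,y_2$, they are then
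zero, and $st$ divides $\hat a$.

Next consider the substitution
\[
\xi_1=s\,p(y_1),\quad \xi_2=t\,p(y_2),\quad \xi_3=r\,p(y_3),\qquad
y_1=y,\quad y_2=y-rw,\quad y_3=y+tw .
\]
It gives $\xi_1+\xi_2+\xi_3=(0,0,-rst\,q(w))=0$, so it is well defined on $\OR$.
We have $y_1-y_2=rw$, $y_2-y_3=sw$ and $y_3-y_1=tw$. Hence the parts of
$I_1,I_2,I_3$ of degree $j$ in $w$ are $\Psi(p(y))$ times
\[
s^{k+j}\hat a(t,r),\qquad t^{k+j}\hat a(r,s),\qquad r^{k+j}\hat a(s,t),
\]
respectively. The factor $\Psi(p(y))$ is a nonzero polynomial in $y$, so it can be
cancelled. To obtain $f$, apply to the coefficients of $\hat a$ any linear
functional which does not annihilate all of them.
\end{proof}

\begin{lem}\label{l:forms}
Let $j$ and $f$ be as in Lemma~\textup{\ref{l:chart}}, and let $k\geq3$ be odd. If
\begin{equation}\label{cyc}
r^{k+j}f(s,t)+s^{k+j}f(t,r)+t^{k+j}f(r,s)=0,
\end{equation}
then, up to a multiple of $f$, the triple $(k,j,f)$ is one of
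\[
\bigl(3,1,st(s-t)\bigr),\quad (3,0,s^2t^2),\quad (3,0,2s^2-st+2t^2),\quad
(5,0,2s^2-3st+2t^2).
\]
\end{lem}

\begin{proof}
Put $\kappa=k+j$, $e=rst$ and $\pi_m=r^m+s^m+t^m$. Evaluation at $(1,1,-2)$ shows
that $\pi_m\neq0$ for $m\geq2$.

Suppose first that $j$ is odd. Then $f$ is skew, divisible by $st$, and of degree
$\leq2$ in each variable, so $f=st(s-t)$. Now~\eqref{cyc} reads
\[
r^m(s-t)+s^m(t-r)+t^m(r-s)=0,
\]
where $m=\kappa-1\geq3$ is odd. At $(r,s,t)=(1,2,-3)$ the left side equals
$5-2^{m+2}+3^m$, which is positive for $m\geq5$. So $m=3$, i.e., $k=3$ and $j=1$.

Suppose next that $j$ is even, so that $f$ is symmetric. Up to a multiple, the
possibilities for $f$ and for the left side of~\eqref{cyc} are as follows.
\[
\begin{array}{c|ccccc}
n&0&1&2&3&4\\ \hline
f&1&r&\alpha st+\beta r^2&rst&s^2t^2\\
\text{left side}&\pi_\kappa&\pi_{\kappa+1}&\alpha e\pi_{\kappa-1}+\beta\pi_{\kappa+2}
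&e\pi_\kappa&e^2\pi_{\kappa-2}
\end{array}
\]
Since $\kappa\geq3$, either $n=4$ and $\kappa=3$, or $n=2$ and $\beta\neq0$. In
the latter case $st$ does not divide $f$, so $j=0$ and
$\alpha\pi_{k-1}+\beta\pi_{k+2}/e=0$. Letting $(r,s,t)\to(0,1,-1)$ gives
$2\alpha+(k+2)\beta=0$. Evaluation at $(1,1,-2)$ then gives
\[
2^{k-1}(6-k)=2k+6 .
\]
Hence $k<6$, and $f$ is a multiple of $2r^2-(k+2)st$ with $k=3$ or $k=5$.
\end{proof}

\begin{rk}
The last two entries of the list are realized by~\eqref{model}, and the first by
Example~\ref{ex:dym}. In the first case, \eqref{cyc} is the cocycle identity of
Gelfand and Fuks~\cite{GF} for the Lie algebra of vector fields on the circle.
\end{rk}

\subsection{Proof of Theorem~\ref{t:char}}\label{S:pf1}

If $k\geq4$ is even, then Proposition~\ref{p:char} and Lemma~\ref{l:chart} give
\[
r^{k+j}f(s,t)=s^{k+j}f(t,r).
\]
Thus $s^{k+j}$ divides $f(s,t)$, which is impossible because $f$ has degree
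$\leq2$ in $s$. If $k\geq7$ is odd, then $k+n\geq7$, so the same two results
give~\eqref{cyc}. This contradicts Lemma~\ref{l:forms}. \qed

\section{Equations with vanishing amplitude}\label{S3}

\subsection{A flat connection on contact forms}

Let $\Omega^1=\langle dx^i\rangle\oplus\M$ be the space of $1$-forms on
$\E_\infty$, and let $d_V$ be the vertical differential. We sum over repeated
indices. A connection $\hat\nabla\colon\M\to\Omega^1\ot\M$ will be called
\emph{adapted} if, along the Cartan distribution $\langle D_i\rangle$, it is the
Lie derivative. This notion is contact invariant. In coordinates, it means that
\[
\hat\nabla\mu=dx^i\ot D_i\mu+\nabla\mu,\qquad \nabla\colon\M\to\M\ot\M .
\]
The mixed components of the curvature of $\hat\nabla$ vanish if and only if
$\nabla$ commutes with the $D_i$. We say that $\hat\nabla$ is \emph{torsion-free}
if the skew part of $\hat\nabla\mu$ is $d\mu$.

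\begin{prop}\label{p:flat}
If $a=0$, there is a flat torsion-free adapted connection with
$\nabla\theta\in\M_1\ot\M_1$. Conversely, if a flat adapted connection exists,
then $a=0$.
\end{prop}

\begin{proof}
If $a=0$, then $F''=\ell_FB$ with $B\in\M_1\ot\M_1$ symmetric. For $g\in\kk$ we
set
\[
\nabla(g\,\theta_\alpha)=d_Vg\ot\theta_\alpha-g\,D_\alpha B .
\]
This rule commutes with the $D_i$ and sends $\ell_F\theta$ to $F''-\ell_FB=0$, so
it is well defined on $\M$. The resulting $\hat\nabla$ is torsion-free, because
$D_\alpha B$ is symmetric, $d_V\theta_\alpha=0$ and
$d\mu=dx^i\wedge D_i\mu+d_V\mu$.

The only possibly nonzero component of the curvature is the vertical one. It is a
$\kk$-linear map $\Theta\colon\M\to\Lambda^2\M\ot\M\subset\M^{\ot3}$ which
commutes with the $D_i$. Hence $\ell_F\Theta(\theta)=\Theta(\ell_F\theta)=0$. By
Lemma~\ref{l:strict}, $\Theta(\theta)=0$, and so $\Theta(\theta_\alpha)=0$ for all
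$\alpha$.

Conversely, for a flat adapted connection we have
$0=\nabla(\ell_F\theta)=F''+\ell_F\nabla\theta$. So $a=0$ by
Proposition~\ref{p:normal}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lin}}

For a linear equation, $\nabla\theta_\alpha=0$ defines a flat adapted connection.
The existence of such a connection is contact invariant, so $a=0$ for every
linearizable equation.

Suppose now that $a=0$, and take $\hat\nabla$ from Proposition~\ref{p:flat}. Then
\[
\hat\nabla\theta=\omega^i\ot\theta_i+\gamma\ot\theta,\qquad
\omega^i-dx^i\in\M_1,\quad \gamma\in\M_1 .
\]
The forms $\theta,\theta_1,\dots,\theta_d$ are linearly independent. So flatness
implies that $d\omega^i$ and $d\gamma$ vanish modulo $\omega^1,\dots,\omega^d$.
All these forms are defined on a finite prolongation of $\E$. There, the Frobenius
theorem gives functions $X^i$ with $\langle dX^i\rangle=\langle\omega^i\rangle$,
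and the Poincar\'e lemma along the leaves gives a function $h$ with
$\gamma-dh\in\langle dX^i\rangle$. For $\tilde\theta=e^{-h}\theta$ we obtain
\begin{equation}\label{par}
\hat\nabla\tilde\theta\in\langle dX^i\rangle\ot\M .
\end{equation}
Since $\hat\nabla$ is torsion-free, $\tilde\theta$ is closed along the leaves.
Hence
\[
e^{-h}\theta=dU-P_i\,dX^i
\]
for some functions $U$ and $P_i$.

The forms $dX^i$ and $dU$ lie in $\langle dx^i,du,du_i\rangle$, so $X^i$ and $U$
are functions on the space $J^1$ of $1$-jets. Since $\theta$ and the $dX^i$ are
independent, the last equation shows that $h$ and $P_i$ are also functions on
$J^1$. As $\theta$ is a contact form on $J^1$, the map
$(x,u,\p u)\mapsto(X,U,P)$ is a contact transformation. Its prolongation is
regular on $\E_\infty$, because the $dX^i$ are independent on the Cartan
distribution.

In the new coordinates, write $\hat\nabla=dX^i\ot\tilde D_i+\tilde\nabla$ and
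$\tilde\theta_\alpha=\tilde D_\alpha\tilde\theta$. By~\eqref{par},
$\tilde\nabla\tilde\theta=0$. By flatness, $\tilde\nabla$ commutes with the
$\tilde D_i$, so $\tilde\nabla\tilde\theta_\alpha=0$ for all $\alpha$. Solve the
transformed equation for one second derivative, say $U_\beta=g(X,U_\alpha)$, where
$|\alpha|\leq2$ and $\alpha\neq\beta$. Then
$\tilde\theta_\beta=\sum g_{U_\alpha}\tilde\theta_\alpha$, with independent
$\tilde\theta_\alpha$ on the right. Applying $\tilde\nabla$, we find that each
$g_{U_\alpha}$ has zero vertical differential, i.e., depends on $X$ alone. So the
transformed equation is linear. \qed

\section{Applications and generalizations}\label{S4}

\subsection{Lax pairs from cosymmetries}

\begin{proof}[Proof of Theorem~\ref{t:lax}]
Here $n=3$, and $a$ is given by~\eqref{a3}. If $k\geq2$ is even, the argument of
Section~\ref{S:pf1} shows that $s^2$ divides $f$. Then so does $t^2$, which is
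impossible in degree $3$. If $k$ is odd, Lemma~\ref{l:forms} gives $k=3$ and
$j=1$. By Lemma~\ref{l:chart}, $a(sp,tp)=st(s+t)\,\tau(p;p)$ vanishes for all null
$p$. This proves (1). We prove (2) in four steps, working on a generic analytic
solution $u$.

\smallbreak\noindent\emph{Step 1: $\lambda$ is constant along null geodesics.}
Let $\rho$ be the symbol of the first order operator $\ell_F-\ell_F^*$. Since $H$
has order $\leq3$, the fourth order terms of~\eqref{op} give
\[
\{\sigma,\Psi\}:=\sum_i\bigl(\sigma_{\xi_i}D_i\Psi-\Psi_{\xi_i}D_i\sigma\bigr)
=\rho\,\Psi \mod\sigma .
\]
As $\rho$ does not depend on $\psi$, we obtain $\{\sigma,\lambda\}=0$ on the null
cone.

\smallbreak\noindent\emph{Step 2: the level sets of $\lambda$ are linear.}
For $d=3$ they are locally null lines. Let $d\geq4$, so that the form $q$ in the
proof of Lemma~\ref{l:chart} is squarefree. The claim proved there shows that $a$
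is nonzero on the generic member $L$ of some irreducible family of totally null
$2$-planes. By linear degeneracy, $\tau(\xi;\eta)=[\xi,\eta]\,\chi(\xi)$ on $L$,
where $[\cdot,\cdot]$ is an area form and $\chi$ is a nonzero linear form. The
relation $I_1+I_2+I_3=0$ on $L$ becomes
\[
\sum_{\mathrm{cyclic}}\Psi(\xi_3)\,\chi(\xi_1-\xi_2)=0 .
\]
For $\xi_3\in\ker\chi$ this reduces to
$\Psi(\xi_1+\xi_3)-\Psi(\xi_1)+2\Psi(\xi_3)=0$. The terms linear in $\xi_3$ show
that $\Psi$ is constant in the direction of $\ker\chi$. So $\Psi|_L$ is a multiple
of $\chi^3$, and $\lambda$ is constant on $L$.

If $d\geq5$, the totally null $2$-planes form a single irreducible family, and
those through a point span the tangent space of the null cone. Then $\lambda$
would be constant. So $d=4$, and the level sets of $\lambda$ are locally planes of
one ruling.

\smallbreak\noindent\emph{Step 3: integrability.}
In both dimensions, each value of $\lambda$ in a suitable open set defines a
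totally null subbundle $L_\lambda$ of the cotangent bundle, of rank $d-2$. Let the
vector fields $X,Y$ span its annihilator, and regard them as linear functions of
$\xi$. Then
\begin{equation}\label{sXY}
\sigma=\alpha X+\beta Y
\end{equation}
for some functions $\alpha,\beta$ linear in $\xi$. By nondegeneracy, $\alpha$ and
$\beta$ have no common zero on $L_\lambda\setminus0$. By Step~1, $\{\sigma,X\}$
and $\{\sigma,Y\}$ vanish on $L_\lambda$. These brackets equal $-\beta\{X,Y\}$ and
$\alpha\{X,Y\}$ there. So $\{X,Y\}$ vanishes on $L_\lambda$, which means that
$[X,Y]\in\langle X,Y\rangle$.

If $d=4$, an open set of the null planes in one ruling therefore consists of
tangent planes to totally null surfaces. By Penrose's theorem~\cite{Pe}, the
corresponding half of the Weyl tensor vanishes.

\smallbreak\noindent\emph{Step 4: nontriviality.}
Suppose some pair which has span $\langle X,Y\rangle$ on solutions is integrable
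for all functions. For our solution $u$, choose coordinates $(x,y,z^b,\lambda)$,
with $1\leq b\leq d-2$, in which we may take $X=\p_x$ and $Y=\p_y$. To first
order, an arbitrary variation $v$ of $u$ changes the pair to
\[
\p_x+(P_1^bv)\,\p_{z^b}+(\cdots)\,\p_\lambda,\qquad
\p_y+(P_2^bv)\,\p_{z^b}+(\cdots)\,\p_\lambda,
\]
where, for each $\lambda$, the $P_i^b$ are linear differential operators.
Integrability gives $\p_x\circ P_2^b=\p_y\circ P_1^b$. Writing operators with
their coefficients on the right, we see that $P_1^b=\p_x\circ G^b$ and
$P_2^b=\p_y\circ G^b$ for some operators $G^b$.

Now take $v$ on shell, and vary~\eqref{sXY} at $\xi=\xi_b\,dz^b$, with constants
$\xi_b$. We find that the variation of $\sigma(\xi)$ is
\[
\bigl(\alpha(\xi)\p_x+\beta(\xi)\p_y\bigr)(\xi_bG^bv).
\]
The first factor has symbol $2\sigma(\xi,\eta)$. The variation itself has order
$\leq1$ in $v$, with first order symbol $\tau(\xi;\eta)$. So $\xi_bG^b$ has order
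$\leq0$ on shell, and $\tau(\xi;\cdot)$ is proportional to $\sigma(\xi,\cdot)$.
This holds for an open set of null covectors $\xi$. Hence all the $a_{\mu\nu}$ in
the proof of Lemma~\ref{l:chart} are divisible by $q(y_1-y_2)$, contrary to the
claim proved there.
\end{proof}

\begin{rk}
One cosymmetry is not enough in (2). For any homogeneous second order operator $L$
with constant coefficients, the equation $Lu+u_xu_{xy}-u_yu_{xx}=0$ has the
cosymmetry $u_{xxx}$. Indeed, both $u_{xxx}u_xu_{xy}$ and $u_{xxx}u_yu_{xx}$ are
$\equiv-\frac12u_{xy}u_{xx}^2$. For generic $L$ and $d\geq5$, this equation is
nondegenerate, so it has no dLp.
\end{rk}

\subsection{Cotangent coverings}\label{S:cot}

The families considered in~\cite{BKMV} are
\begin{align*}
u_{ty}&=u_xu_{xy}+\varkappa\,u_yu_{xx},\\
u_{yy}&=u_{tx}+\bigl(\tfrac12(\varkappa+1)u_x^2+u_y\bigr)u_{xx}+\varkappa\,u_xu_{xy},\\
u_{xy}&=(\alpha\,u_xu_{ty}+\beta\,u_yu_{tx})/u_t .
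\end{align*}
We exclude $\varkappa=0$ in the first family and $\alpha\beta=0$ in the third,
where the symbol has rank $2$. The members which are Lax integrable in the sense
of~\cite{BKMV}, i.e., with a nonremovable parameter, are those with
$\varkappa=-1$, $\varkappa=-1$ and $\alpha+\beta=1$ respectively. Their cotangent
coverings have third order symmetries~\cite[Proposition~1]{BKMV}. The open part of
the conjecture is that no other member has a higher symmetry, of any order, on its
cotangent covering.

Up to a nonzero factor, and modulo $\sigma$, the cubic $\tau(\xi;\xi)$ for the
three families is
\[
(\varkappa+1)\,\xi_x^2\xi_y,\qquad(\varkappa+1)\,\xi_x^2(u_x\xi_x+\xi_y),\qquad
(\alpha+\beta-1)\,\xi_t\xi_x\xi_y .
\]
An irreducible quadric cannot divide a nonzero product of linear forms. So the
other members are not linearly degenerate, and Theorem~\ref{t:cot} proves the
conjecture.

\begin{proof}[Proof of Theorem~\ref{t:cot}]
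Write $T^*\E$ as $\bF=(F,\ell_F^*\phi)=0$. Let $\bL$ be its linearization, which
acts on variations $V=(v,\nu)$ of $(u,\phi)$. We give $D_\alpha v$ the weight
$|\alpha|$ and $D_\alpha\nu$ the weight $|\alpha|+\frac32$. In a pair of
expressions, we subtract $\frac32$ from the weight of the second component.
Symbols are now taken with respect to this weight.

The operator $\bL$ has weight $2$ and symbol $\sigma\cdot\mathrm{Id}$, so
Lemma~\ref{l:strict} applies to it. The second variation $\bF''(V_1,V_2)$ has
components $F''(v_1,v_2)$ and
\[
F''(v_1,\cdot)^*\nu_2+F''(v_2,\cdot)^*\nu_1+F'''(v_1,v_2,\cdot)^*\phi .
\]
The last term has weight $\leq4-\frac32$, so $\bF''$ has weight $3$. Identify $V$
with the dual number $v+\varepsilon\nu$, where $\varepsilon^2=0$. For null $p$, the
symbol of $\bF''$ at $(sp,tp)$ is then
\begin{equation}\label{dual}
st(s+t)\,\tau(p;p)\,V_1V_2 .
\end{equation}

Let $\Phi=(\varphi,\psi)$ be a symmetry, written in internal coordinates, so that
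$\bL\Phi=\Delta\bF$ for some operator $\Delta$. Let $\ell_\Phi$ have weight
$\kappa$ and symbol $K$. The entries $K_{11},K_{22},K_{12},K_{21}$ have degrees
$\kappa$, $\kappa$, $\kappa-\frac32$, $\kappa+\frac32$ respectively. If
$\kappa\leq0$, then $\Phi$ has order $\leq1$, so we suppose $\kappa>0$.

The first variation of $\bL\Phi=\Delta\bF$ is
$\bL\ell_\Phi+\bF''(\Phi,\cdot)=\Delta\bL$. The middle term has weight $\leq2$, so
$\Delta$ also has weight $\kappa$ and symbol $K$. The second variation, on shell,
is
\begin{multline}\label{sym2}
\bF''(\ell_\Phi V_1,V_2)+\bF''(V_1,\ell_\Phi V_2)-\Delta\bF''(V_1,V_2)
+\bF'''(\Phi,V_1,V_2)\\=-\bL\,\Phi''(V_1,V_2).
\end{multline}
The $\bF'''$ term has weight $\leq3$. By Lemma~\ref{l:strict}, the weight
$3+\kappa$ symbol of the left side vanishes at $(sp,tp)$. Since $\tau(p;p)\neq0$
for generic null $p$, formula~\eqref{dual} gives
\[
K\bigl((s+t)p\bigr)(V_1V_2)=\bigl(K(sp)V_1\bigr)V_2+V_1\bigl(K(tp)V_2\bigr).
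\]
Taking $V_1=V_2=\varepsilon$, we get $K_{12}=0$. Taking $V_1=V_2=1$, we see that
$K_{11}$ and $K_{21}$ are additive along null lines. Hence $K_{21}=0$, as its
degree exceeds $1$, and $K_{11}=0$ unless $\kappa=1$. Taking $V_1=1$,
$V_2=\varepsilon$ and $t=0$, we get $K_{22}=K_{11}$. We conclude that
\begin{equation}\label{kap}
\kappa>0\quad\Longrightarrow\quad\kappa=1\ \text{ and }\ K=K_{11}\,\mathrm{Id}\neq0 .
\end{equation}

In this case $\varphi=\varphi(x,u,\p u)$. As $K$ is scalar and linear, the weight
$4$ symbol of the left side of~\eqref{sym2} vanishes identically. So $\Phi''$ has
weight less than $2$, and $\varphi$ is affine in $\p u$. Thus $\varphi$ generates a
point symmetry of $\E$. Since $F$ is quasilinear, $\ell_F\varphi=\Delta_0F$, where
$\Delta_0=b^i(x,u)D_i+b^0(x,u,\p u)$.

The pair $(\varphi,-\Delta_0^*\phi)$ has order $\leq1$ and preserves the
Lagrangian $\phi F$ up to a divergence, so it is a symmetry of $T^*\E$.
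Subtracting it from $\Phi$ gives a symmetry whose first component is zero.
By~\eqref{kap}, this difference has weight $\leq0$, and hence order $\leq1$. So
$\Phi$ has order $\leq1$.
\end{proof}

This proof uses only symbols at a point. It therefore applies to smooth symmetries
on a dense open set, and hence everywhere by continuity.

\subsection{Extensions of the theory}

The rank assumption in Theorem~\ref{t:main} cannot be weakened, as the sine-Gordon
equation shows. In rank $2$ the null cone is reducible, and
Lemma~\ref{l:strict} fails.

Several questions remain. First, we have not classified the equations which attain
order five. If $n\geq2$, Lemma~\ref{l:forms} shows that their amplitude on
collinear covectors is proportional to that of~\eqref{model}. Secondly, we do not
claim a converse to Theorem~\ref{t:lax}, and it would be interesting to know which
Lax pairs arise from cosymmetries. Finally, the descent in Section~\ref{S1} makes
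sense for equations of higher order with irreducible symbol. There $R$ acquires a
component made of trisecant lines to the characteristic variety, and an order
bound would require solving the analogue of $I_1+I_2+I_3=0$ on that component.

\end{document}
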